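\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}[1]{\mathbf{E}\left\{#1\right\}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\Pn}[1]{\mathbf{P}_n\left\{#1\right\}}
\newcommand{\T}{\mathcal T}

\title[Heavy subtrees by parallel exploration]{Heavy subtrees of Galton-Watson
trees by parallel exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branching processes, fringe trees, heavy subtrees, cycle lemma,
Apollonian networks}
\subjclass[2020]{60J80, 60C05, 05C80}

\begin{document}

\begin{abstract}
The $2$-heavy tree of a rooted tree is obtained by starting at the root and
keeping, at each node, only the two children with the largest subtrees. Devroye,
Holmgren and Sulzbach proved that, in a critical Galton-Watson tree conditional
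on having $n$ nodes, it has size at least $cn$ with high probability, provided
that the offspring distribution has a finite fifth moment. We give a short proof
from the cycle lemma and the local limit theorem. It needs only a finite variance,
and it yields a law of large numbers. It follows that a uniformly random
Apollonian network has, with high probability, a simple path through at least
$85\%$ of its vertices. The same method gives the order of the maximal distance
to the $k$-heavy tree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a random variable with $\Prob{\xi=i}=p_i$, $i\geq 0$. Our standing
assumptions are
$$\E{\xi}=1, \qquad 0<\sigma^2:=\operatorname{Var}(\xi)<\infty.$$
The Galton-Watson tree $\T$ is the ordered rooted tree in which the numbers of
children of the nodes are independent copies of $\xi$. It is almost surely finite.
For $n$ in the set $I=\{n:\Prob{|\T|=n}>0\}$, the conditional Galton-Watson tree
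$\tau_n$ is $\T$ given that it has $n$ nodes. Uniformly random ordered, labeled
and ternary trees all arise in this way; see Janson's survey \cite{survey}.

\subsection{Encoding trees} \label{sec:code}
The \emph{code} of a finite ordered rooted tree is the list of the numbers of
children of its nodes in preorder. A sequence $d_1,\ldots,d_n$ of non-negative
integers is a code if and only if the partial sums of $d_i-1$ reach $-1$ for the
first time at step $n$. In particular, no code is a proper initial segment of
another. The \emph{fringe tree} at a node $v$ consists of $v$ and its descendants.
Its code is a segment of the code of the whole tree, beginning at the position
of $v$.

\subsection{Heavy subtrees and main results}
Rank the children of each node by decreasing size of their fringe trees, breaking
ties from left to right. The \emph{$k$-heavy tree} is what remains when all nodes
of rank larger than $k$ are deleted together with their descendants. Let
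$\mathcal B_n$ be the $2$-heavy tree of $\tau_n$, and let $B_n$ be its size.
Devroye, Holmgren and Sulzbach \cite[Theorem 4]{dhs} proved that, if
$\E{\xi^5}<\infty$, then
\begin{align} \label{linear}
\lim_{n\to\infty}\Prob{B_n\geq cn}=1 \quad\text{for some } c>0.
\end{align}
(Our numbering and comparisons refer to the preprint \cite{dhs}. The journal
version \cite{dhs2} also states the result under a moment condition.) They further
conjectured a law of large numbers \cite[Section 1.3]{dhs}. Theorem \ref{thm:main}
in Section \ref{sec:heavy} shows, under the standing assumptions alone, that there
is a constant $\nu>0$ with
$$\frac{B_n}{n}\to\nu \quad\text{in probability and in mean.}$$

As in \cite{dhs}, the central quantity is $N_{3+}$, the total size of all subtrees
of the root except the two largest. The proof in \cite{dhs} first derives tail
bounds for $N_{3+}$ in $\tau_n$ from estimates of multiple convolutions. This is
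where the fifth moment enters. These bounds are combined with estimates, in
several ranges, for the number of fringe trees of each size. Concentration then
comes from a second moment argument based on Janson's variance bound for additive
functionals \cite[Theorem 6.7]{normal}.

We replace these steps by one observation. If the subtrees of the root are
explored in parallel, then \emph{the event $\{N_{3+}\geq s\}$ is decided after at
most $3s+1$ nodes have been seen}, however large the tree is. Conditioning on the
size increases the probability of such an event by at most a constant factor, as
long as $3s+1 \leq n/2$ and we start from a uniformly chosen node. Hence the only
quantity to be estimated is the mean of $N_{3+}$ in the unconditional tree, where
the subtrees are independent.

Searching in parallel so that the cost is governed by the smaller pieces is an old
device in the design of algorithms; see Even and Shiloach \cite{es}. Changing the
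order of exploration is also familiar for Galton-Watson trees; see, e.g.,
Addario-Berry, Devroye and Janson \cite{adj}. Our deterministic inequality
\eqref{det} is a variant of one in \cite[Section 4]{dhs}.

Section \ref{sec:dist} is not needed for \eqref{linear}. There we recover, under
weaker moment conditions, the result of \cite[Theorem 5]{dhs} that the maximal
distance to the $k$-heavy tree is of order $n^{1/(k+1)}$.

\subsection{Apollonian networks}
Start with a triangle. Then, $m$ times, insert a vertex into a bounded face and
join it to the three corners of that face. The result is an Apollonian network.
The nested triangles form an ordered tree with $3m+1$ nodes, each with zero or
three children. Frieze and Tsourakakis \cite{ft} conjectured that there is a simple
path of linear length when each face is chosen uniformly at random. Ebrahimzadeh
et al.\ \cite{ebra} refuted this. The model of \cite{dhs} instead makes all these
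trees equally likely, so that the tree is $\tau_{3m+1}$ with $p_0=2/3$, $p_3=1/3$.
For this model, \cite{dhs} deduces from \eqref{linear} that the length
$\mathcal L_m$ of the longest simple path is linear. Our proof makes the constant
explicit (Corollary \ref{cor:apo}).

\subsection{Notation}
For a finite tree $t$, we write $|t|$ for its size, $H(t)$ for its height, $B(t)$
for the size of its $2$-heavy tree, and $t(v)$ for its fringe tree at $v$. The
\emph{subtrees of the root} are the fringe trees at the children of the root. Their
sizes are $N_1(t)\geq N_2(t)\geq\ldots$, padded with zeros, and
$N_{k+}(t)=\sum_{i\geq k}N_i(t)$. The fringe tree of $\tau_n$ at a uniformly chosen
node is $\tau_n^*$. For a function $f$ on trees, we put
$$\bar f_n=\frac1n\sum_{v\in\tau_n}f(\tau_n(v)), \qquad\text{so that}\qquad
\E{\bar f_n}=\E{f(\tau_n^*)}.$$
We write $x_+=\max(x,0)$. Limits in $n$ are taken along $I$. Positive constants
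$c,C$ may change from line to line, and depend only on the law of $\xi$ and on $k$.

\section{Preliminaries on random walks and fringe trees} \label{sec:prelim}

The material in this section is standard. Let $\xi_1,\xi_2,\ldots$ be independent
copies of $\xi$, and put
$$S_m=\sum_{i=1}^m(\xi_i-1), \qquad
\mathbf P_n=\mathbf P\{\,\cdot\mid S_n=-1\}.$$
The proof of Theorem \ref{thm:main} quotes two classical results.

The first is the \emph{cycle lemma} (see \cite[Lemma 15.3]{survey}): if $n$
non-negative integers sum to $n-1$, then exactly one of their $n$ cyclic shifts is
a code. Since shifts preserve probabilities, it follows that
\begin{align} \label{dwass}
\Prob{|\T|=n}=\frac1n\,\Prob{S_n=-1},
\end{align}
and that, under $\mathbf P_n$, the sequence $\xi_1,\ldots,\xi_n$ is the code of a
copy of $\tau_n$, read cyclically from a uniformly chosen node.

The second is the \emph{local limit theorem} \cite[Theorem VII.1]{petrov}: with
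$h=\gcd\{i:p_i>0\}$,
$$\sqrt m\,\Prob{S_m=x}-\frac{h}{\sigma\sqrt{2\pi}}\,e^{-x^2/(2\sigma^2m)}\to0
\qquad (m\to\infty),$$
uniformly in $x\equiv-m \pmod h$. Other values of $x$ have probability zero. Thus,
for $m,r\geq1$ and $n\in I$,
\begin{align} \label{llt}
\sup_x\Prob{S_m=x}\leq\frac C{\sqrt m},\qquad
\Prob{S_n=-1}\geq\frac c{\sqrt n},\qquad
\Prob{|\T|\geq r}\leq\frac C{\sqrt r},
\end{align}
where the last bound comes from summing \eqref{dwass}. If an event $A$ is
determined by $\xi_1,\ldots,\xi_m$ with $m\leq n/2$, then conditioning on these
variables gives
\begin{align} \label{half}
\Pn{A}\leq\Prob{A}\,\frac{\sup_x\Prob{S_{n-m}=x}}{\Prob{S_n=-1}}\leq C\,\Prob{A}.
\end{align}

A tree can be grown from $\xi_1,\xi_2,\ldots$ in many orders. Visit the root first,
and give $\xi_i$ children to the $i$-th node visited. After $i$ visits, $1+S_i$
nodes have been created but not visited, and we stop when none is left. An
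\emph{exploration rule} is a deterministic rule which selects the next node among
these, using only what has been seen so far.

\begin{lem} \label{lem:rule}
For every exploration rule, the tree grown is distributed like $\T$ under
$\mathbf P$, and like $\tau_n^*$ under $\mathbf P_n$.
\end{lem}

\begin{proof}
For the preorder rule, the tree grown is the one whose code is an initial segment
of $\xi_1,\xi_2,\ldots$. The claim then follows from the definition of $\T$ and the
description of $\mathbf P_n$ above. Any other rule produces a given tree $t$
exactly when $(\xi_1,\ldots,\xi_{|t|})$ equals one particular rearrangement of the
code of $t$. By exchangeability, the probability of this does not depend on the
rearrangement. (Under $\mathbf P_n$, only trees with $|t|\leq n$ occur.)
\end{proof}

The next lemma is due to Aldous \cite{aldous} for expectations, and to Janson
\cite[Theorem 7.12]{survey} in the form stated. We include a proof.

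\begin{lem} \label{lem:fringe}
If $f$ is bounded, then $\bar f_n\to\E{f(\T)}$ in probability, and hence in mean.
\end{lem}

\begin{proof}
Fix a tree $t$ and let $n\geq|t|$. Let $Z$ count the positions of the cyclic
sequence $\xi_1,\ldots,\xi_n$ at which the code of $t$ begins. Under $\mathbf P_n$,
this is the number of fringe trees of $\tau_n$ equal to $t$. Under $\mathbf P$, it
is a sum of $n$ indicators of mean $\Prob{\T=t}$, each correlated with fewer than
$2|t|$ of them. By \eqref{llt} and Chebyshev's inequality, for $\varepsilon>0$,
$$\Pn{\left|\frac Zn-\Prob{\T=t}\right|>\varepsilon}
\leq C\sqrt n\cdot\frac{2|t|}{\varepsilon^2n}\to0.$$
This settles functions with finite support. For general $f$, choose a finite set of
trees containing $\T$ with probability above $1-\varepsilon$. With probability
tending to one, all but $\varepsilon n$ of the fringe trees lie in this set, and
the claim follows.
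\end{proof}

\section{Subtrees of the root: parallel exploration} \label{sec:root}

Consider the following exploration rule. After visiting the root, proceed in
rounds. In each round, go through the subtrees of the root from left to right, and
visit the next node in preorder of each subtree that is not yet exhausted. The
number of visits in round $r$ is $R_r=|\{i:N_i\geq r\}|$. Therefore
$R_1\geq R_2\geq\ldots$, and
\begin{align} \label{rounds}
N_{k+}=\sum_{r\geq1}|\{i\geq k:N_i\geq r\}|=\sum_{r\geq1}(R_r-k+1)_+.
\end{align}
Both lemmas of this section are read off this identity. Theorem \ref{thm:main} uses
only $k=3$.

\begin{lem} \label{lem:compare}
For all integers $k\geq2$, $s\geq1$ and all $n\in I$,
$$\Prob{N_{k+}(\tau_n^*)\geq(2k+2)s}\leq C\,\Prob{N_{k+}(\T)\geq s}.$$
\end{lem}

\begin{proof}
The left-hand side vanishes unless $(2k+2)s\leq n$, so we may assume that
$ks+1\leq n/2$. Call a visit \emph{late} if at least $k-1$ visits precede it in its
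round. By \eqref{rounds}, the event $A$ that the tree grown has $N_{k+}\geq s$ is
the event that there is an $s$-th late visit. Since $R_r$ is non-increasing, every
round before that of the $s$-th late visit contains a late visit. So the $s$-th
late visit, if it exists, falls in one of the first $s$ rounds, and it is among the
first $1+(k-1)s+s=ks+1$ visits. Hence $A$ is determined by
$\xi_1,\ldots,\xi_{ks+1}$. By Lemma \ref{lem:rule} and \eqref{half},
\[
\Prob{N_{k+}(\tau_n^*)\geq s}=\Pn{A}\leq C\,\Prob{A}=C\,\Prob{N_{k+}(\T)\geq s}.
\qedhere
\]
\end{proof}

\begin{lem} \label{lem:mean}
We have $\E{N_{3+}(\T)}<\infty$.
\end{lem}

\begin{proof}
Given that the root has $d\geq1$ children, $R_r$ is binomial with parameters $d$
and $\Prob{|\T|\geq r}\leq Cr^{-1/2}$. In \eqref{rounds}, bound $(R_r-2)_+$ by
$R_r$ for $r\leq d^2$, and by $\binom{R_r}{3}$ for $r>d^2$. This gives
$$\E{N_{3+}(\T)\mid\xi_1=d}\leq
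Cd\sum_{r\leq d^2}r^{-1/2}+Cd^3\sum_{r>d^2}r^{-3/2}\leq Cd^2,$$
and $\E{\xi^2}$ is finite.
\end{proof}

The two lemmas show that $N_{3+}(\tau_n^*)$ is uniformly integrable. Lemma
\ref{lem:fringe} therefore extends by the usual truncation (compare Janson
\cite{general}, where the truncation rests on estimates at the root of $\tau_n$).

\begin{prop} \label{prop:lln}
If $0\leq f\leq N_{3+}$, then $\bar f_n\to\E{f(\T)}$ in mean.
\end{prop}

\begin{proof}
For an integer $K\geq1$, write $f=\min(f,8K)+(f-8K)_+$. Lemma \ref{lem:fringe}
applies to the first term. For the second, Lemma \ref{lem:compare} gives
$$\E{(f(\tau_n^*)-8K)_+}\leq8\sum_{s\geq K}\Prob{N_{3+}(\tau_n^*)\geq8s}
\leq C\sum_{s\geq K}\Prob{N_{3+}(\T)\geq s}.$$
This bound does not depend on $n$. By Lemma \ref{lem:mean}, it tends to zero as
$K\to\infty$, and so does $\E{(f(\T)-8K)_+}$.
\end{proof}

\section{The size of the $2$-heavy tree} \label{sec:heavy}

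Let $g(t)$ be the sum of $B(t(w))$ over the children $w$ of the root that have rank
at least $3$. Note that $0\leq g\leq N_{3+}$.

\begin{thm} \label{thm:main}
Let $\E{\xi}=1$ and $0<\sigma^2<\infty$. Then $B_n/n\to\nu:=1-\E{g(\T)}$ in
probability and in mean, and
\begin{align} \label{nu}
\nu\geq\sup_{K\geq0}\frac{1-\E{(N_{3+}(\T)-K)_+}}{K+1}>0.
\end{align}
In particular, $\Prob{B_n\geq cn}\to1$ for every $c<\nu$.
\end{thm}

\begin{proof}
Cut the edge above every node $w$ of $\tau_n$ of rank at least $3$. The component
of the root is $\mathcal B_n$, and the component of such a node $w$ is the
$2$-heavy tree of $\tau_n(w)$. Hence $B_n/n=1-\bar g_n$, and the convergence
follows from Proposition \ref{prop:lln}.

Next, assign each node outside $\mathcal B_n$ to its nearest ancestor in
$\mathcal B_n$. A node $v\in\mathcal B_n$ receives exactly $N_{3+}(\tau_n(v))$
nodes. Thus, for every $K\geq0$,
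\begin{align} \label{det}
n=\sum_{v\in\mathcal B_n}\bigl(1+N_{3+}(\tau_n(v))\bigr)
\leq(K+1)B_n+\sum_{v\in\tau_n}\bigl(N_{3+}(\tau_n(v))-K\bigr)_+.
\end{align}
Divide by $n$ and apply Proposition \ref{prop:lln} to $f=(N_{3+}-K)_+$. We obtain
$$1\leq(K+1)\nu+\E{(N_{3+}(\T)-K)_+}.$$
By Lemma \ref{lem:mean}, the last term is smaller than $1$ for large $K$.
\end{proof}

\textbf{Remark.} Theorem 4 of \cite{dhs} also records an auxiliary statement: a
certain set $\mathcal V_3$, depending on a large threshold $M$, has fewer than
$\gamma n$ elements with high probability, for some $\gamma<1$. This set consists
of the nodes that are assigned above to some $v$ with $|\tau_n(v)|\geq M$.
Proposition \ref{prop:lln} with $f(t)=N_{3+}(t)\mathbf 1_{\{|t|\geq M\}}$ gives the
statement for every $\gamma>0$, once $M$ is large enough.

\medskip We turn to Apollonian networks. The path below is built as in
\cite[Section 4]{ebra}.

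\begin{cor} \label{cor:apo}
In the uniformly random Apollonian network,
$\Prob{\mathcal L_m\geq0.85\,(m+3)}\to1$.
\end{cor}

\begin{proof}
We claim that, in a network with tree $t$, any two corners $x,y$ of the outer
triangle are joined by a simple path with $(B(t)+1)/2$ edges whose other vertices
are interior. If $|t|=1$, take the edge $xy$. Otherwise, let $z$ be the vertex that
splits the outer triangle. Each of the three subtriangles misses a different corner
of the outer triangle. So the two heaviest can be ordered in such a way that the
first contains $x$ and the second contains $y$. By induction, go from $x$ to $z$ in
the first and from $z$ to $y$ in the second. The lengths add up to $(B(t)+1)/2$.

Hence $\mathcal L_m\geq B_{3m+1}/2$, and $B_{3m+1}/(2m)\to3\nu/2>0$ in probability.
In the Appendix, we check that \eqref{nu} with $K=0$ gives $3\nu/2>0.85$.
\end{proof}

\section{Distances} \label{sec:dist}

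Fix $k\geq2$ and put $\ell=k+1$. Let $D_n$ be the largest distance from a node of
$\tau_n$ to the $k$-heavy tree.

\begin{thm} \label{thm:dist}
(i) If $\E{\xi^\ell}<\infty$, then, for all $n\in I$ and all integers $x\geq1$,
$$\Prob{\max_{v}N_{\ell+}(\tau_n(v))\geq x}\leq Cnx^{-\ell/2},\qquad
\Prob{D_n>x}\leq Cnx^{-\ell}.$$

(ii) Let $\Prob{\xi\geq\ell}>0$ and $\varepsilon>0$. There exists $a>0$ such that,
for all large $n\in I$, with probability at least $1-\varepsilon$, some node of
$\tau_n$ has $\ell$ children whose fringe trees all have size at least
$an^{2/\ell}$ and height at least $an^{1/\ell}$.
\end{thm}

A subtree that contains the root and has at most $k$ children per node must miss
one of the $\ell$ fringe trees in (ii). So some node is at distance at least
$an^{1/\ell}$ from it. Under the hypotheses of both parts, $D_n$ is therefore of
order $n^{1/(k+1)}$ in probability, and no other $k$-ary subtree containing the
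root achieves a smaller order. Likewise, the maxima of $N_\ell$ and $N_{\ell+}$
over all fringe trees are of order $n^{2/\ell}$. In \cite{dhs}, the upper and lower
bounds on distances require $k+3$ and $k+2$ moments, respectively.

Like \cite{dhs}, we use two known facts about the height. By
\cite[Theorem 1.2]{adj},
\begin{align} \label{height}
\Prob{H(\tau_m)\geq x}\leq Ce^{-cx^2/m}\leq C(m/x^2)^\ell,\qquad m\in I,\ x>0.
\end{align}
By \cite[Theorem 2.4.3]{kolchin}, $H(\tau_m)/\sqrt m$ converges in distribution to
a strictly positive random variable.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:dist} (i)]
By \eqref{llt}, $\E{\min(|\T|,y)}\leq C\sqrt y$ for $y>0$. By Markov's inequality,
$d$ independent copies of $\T$ have total size at least $y$ with probability at
most $Cd/\sqrt y$.

Suppose that the root of $\T$ has $d$ children. Scan their subtrees from left to
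right and collect them in groups, closing a group as soon as its total size reaches
$y=x/\ell$. Given the previous groups, the next one gets closed with probability at
most $Cd/\sqrt y$. If fewer than $\ell$ groups are closed, then discarding the last
member of each closed group leaves subtrees of total size less than $\ell y=x$, so
that $N_{\ell+}(\T)<x$. Hence
$\Prob{N_{\ell+}(\T)\geq x}\leq C\,\E{\xi^\ell}x^{-\ell/2}$. By Lemma
\ref{lem:compare},
\begin{align} \label{tail}
\Prob{N_{\ell+}(\tau_n^*)\geq x}\leq Cx^{-\ell/2}\qquad\text{for all real } x>0.
\end{align}
A union bound over the $n$ nodes gives the first inequality.

By Lemma \ref{lem:rule}, $\Prob{\tau_n^*=t}$ equals $\Prob{\T=t}$ times a factor
that depends only on $n$ and $|t|$. Given their number and their sizes, the
subtrees of the root of $\tau_n^*$ are thus independent conditional Galton-Watson
trees. By \eqref{height}, the inequality
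$\sum_{i\geq\ell}N_i^\ell\leq N_{\ell+}^\ell$ and \eqref{tail}, the probability
that one of rank at least $\ell$ has height at least $x$ is at most
$$C\,\E{\min\left(1,\frac{N_{\ell+}(\tau_n^*)^\ell}{x^{2\ell}}\right)}
=C\int_0^1\Prob{N_{\ell+}(\tau_n^*)\geq x^2u^{1/\ell}}du
\leq Cx^{-\ell}\int_0^1\frac{du}{\sqrt u}.$$
If $D_n>x$, then some node of rank at least $\ell$ has a fringe tree of height at
least $x$. A union bound over its possible parents gives the second inequality.
\end{proof}

\subsection{Lower bounds}

As in \cite{dhs}, we use the second moment method, but \eqref{half} lets us apply
it to the independent sequence.

\begin{proof}[Proof of Theorem \ref{thm:dist} (ii)]
Choose $\delta>0$ with $\Prob{H(\tau_m)\geq\delta\sqrt m}\geq1/2$ for all large
$m\in I$. For a large integer $s$, call a tree \emph{good} if its size is in
$[s,2s)$ and its height is at least $\delta\sqrt s$. By \eqref{dwass} and the local
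limit theorem, $\T$ is good with probability at least $cs^{-1/2}$. Fix $d\geq\ell$
with $p_d>0$. A \emph{block} is the number $d$ followed by the codes of $\ell$ good
trees. Let $A_i$ be the event that a block begins at position $i$ of
$\xi_1,\xi_2,\ldots$. Then $q:=\Prob{A_i}\geq cs^{-\ell/2}$.

No block can begin at a later position of another block. Indeed, a code of length
less than $2s$ begins at such a position, whereas no initial segment of a block is
a code, and blocks are longer than $2s$. Conditioning on the block at $i$, we get
$\Prob{A_i\cap A_j}\leq q^2$ for $i<j$. So the variance of
$Y=\sum_{i\leq n/4}\mathbf 1_{A_i}$ is at most its mean, and
$\Prob{Y=0}\leq1/\E{Y}\leq Cs^{\ell/2}/n$.

Now take $s=\lceil\eta n^{2/\ell}\rceil$ with $\eta>0$ fixed. Blocks have length at
most $2\ell s=o(n)$. For large $n$, \eqref{half} therefore applies and gives
$\Pn{Y=0}\leq C\eta^{\ell/2}$. This is at most $\varepsilon$ if $\eta$ is small.
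Finally, under $\mathbf P_n$, a block marks a node of $\tau_n$ whose first $\ell$
children have good fringe trees. Take $a=\min(\eta,\delta\sqrt\eta)$.
\end{proof}

\section*{Appendix: the constant in Corollary \ref{cor:apo}}

Let $p_0=2/3$, $p_3=1/3$ and $\theta_j=\Prob{|\T|\geq3j+1}$. With probability
$1/3$, $N_{3+}(\T)$ is the minimum of three independent copies of $|\T|$, and
otherwise it is zero. Thus
$$\E{N_{3+}(\T)}=\frac13\sum_{r\geq1}\Prob{|\T|\geq r}^3
=\frac13+\sum_{j\geq1}\theta_j^3.$$
By \eqref{dwass} and Stirling's bound
$\binom{3j}{j}\leq(27/4)^j\sqrt{3/(4\pi j)}$, for $j\geq1$,
$$\Prob{|\T|=3j+1}=\frac{2}{3(2j+1)}\binom{3j}{j}\left(\frac4{27}\right)^j
\leq\frac1{(2j+1)\sqrt{3\pi j}}\leq\frac{(j+1/4)^{-3/2}}{2\sqrt{3\pi}}.$$
By convexity, $y^{-3/2}\leq\int_{y-1/2}^{y+1/2}x^{-3/2}\,dx$ for $y>1/2$. Summing
gives $\theta_j\leq(3\pi(j-1/4))^{-1/2}$. Since $\theta_1=1/3$, the same comparison
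yields
$$\sum_{j\geq1}\theta_j^3\leq\frac1{27}+(3\pi)^{-3/2}\int_{5/4}^\infty x^{-3/2}\,dx
=0.0988\ldots<0.1.$$
Hence \eqref{nu} with $K=0$ gives
$3\nu/2\geq1-\frac32\sum_{j\geq1}\theta_j^3>0.85$.

\end{document}
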